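\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\med}{\operatorname{med}}
\newcommand{\di}{d_{\infty}}

\begin{document}

\title[Fixed point subgroups in right-angled Artin groups]{Fixed point subgroups and twisted conjugacy\\ in right-angled Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an algorithm which, for any untwisted automorphism $\varphi$ of any right-angled Artin group, computes generators of $\Fix(\varphi)$ and solves the $\varphi$-twisted conjugacy problem. The hypothesis cannot be dropped: there is a right-angled Artin group in which both twisted conjugacy and finite generation of fixed point subgroups are undecidable.
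\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\varphi$ be an automorphism of a group $G$. Its {\it fixed point subgroup} is
$$\Fix(\varphi)=\{x\in G\mid \varphi(x)=x\}.$$
Elements $g,h\in G$ are {\it $\varphi$-twisted conjugate} if $h=x^{-1}g\varphi(x)$ for some $x\in G$. The solutions of this equation, if there are any, form a coset of $\Fix(\iota_g\varphi)$, where $\iota_g(x)=gxg^{-1}$.

For a free group $F_n$, Gersten~\cite{Ger} proved that $\Fix(\varphi)$ is finitely generated, and Bestvina and Handel~\cite{BH} proved that its rank is at most $n$. Bogopolski and Maslakova~\cite{BM} showed how to compute a basis, and Feighn and Handel~\cite{FH} later gave a second algorithm. Bogopolski, Martino, Maslakova and Ventura~\cite{BMMV} deduced from the computability of $\Fix(\varphi)$ that twisted conjugacy in $F_n$ is decidable. Combining this with Brinkmann's algorithm for orbits of automorphisms~\cite{Br}, they solved the conjugacy problem in free-by-cyclic groups. More recently, Martino~\cite{Mar} solved the conjugacy problem in cyclic extensions of one-ended torsion-free hyperbolic groups.

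In $\Z^n$ the same questions are answered by linear algebra. Between $F_n$ and $\Z^n$ lie the {\it right-angled Artin groups}. The group $A_\Gamma$ is generated by the vertices of a finite simplicial graph $\Gamma$, with the relations that adjacent vertices commute.

\medskip

{\bf Problem A.} Given an automorphism $\varphi$ of $A_\Gamma$, decide whether $\Fix(\varphi)$ is finitely generated, and find generators if it is. Decide whether two given elements are $\varphi$-twisted conjugate.

\medskip

Some special cases are known. Delgado and Ventura~\cite{DV} solved the first part for $\Z^m\times F_n$. Crowe~\cite{Cr} solved the second part for automorphisms which preserve word length. Fioravanti~\cite{Fi} proved that $\Fix(\varphi)$ is finitely generated when $\varphi$ is untwisted, but his theorem does not provide an algorithm.

We recall this class of automorphisms. By Servatius~\cite{Ser} and Laurence~\cite{La}, the group $\operatorname{Aut}(A_\Gamma)$ is generated by the automorphisms of $\Gamma$ and by the following maps, where $v\neq w$ are vertices:
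\begin{itemize}
\item {\it inversions} $v\mapsto v^{-1}$;
\item {\it partial conjugations}, which conjugate one component of $\Gamma\setminus\st(w)$ by $w$;
\item {\it folds} $v\mapsto vw$, where $\lk(v)\subseteq\lk(w)$;
\item {\it twists} $v\mapsto vw$, where $\st(v)\subseteq\st(w)$.
\end{itemize}
An automorphism is {\it untwisted} if it lies in the subgroup generated by all of these except the twists~\cite{CSV}. Many graphs admit no twists, so that all automorphisms are untwisted. Examples are the edgeless graphs, and all graphs without triangles and without vertices of degree one.

We solve Problem~A for all untwisted automorphisms, and we show that it is unsolvable in general.

\begin{thm}\label{main}
There is an algorithm which, given a finite graph $\Gamma$, an untwisted automorphism $\varphi$ of $A_\Gamma$ and elements $g,h\in A_\Gamma$, finds a finite generating set of $\Fix(\varphi)$ and decides whether $g$ and $h$ are $\varphi$-twisted conjugate.
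\end{thm}

\begin{thm}\label{negative}
There exist a finite chordal graph $\Gamma$ with no complete subgraph on four vertices, a vertex $a\in\Gamma$, and automorphisms $\varphi,\psi$ of $A_\Gamma$ such that neither of the following sets is recursive:
\begin{enumerate}
\item the set of $n\in\Z$ for which $a^n$ and $a$ are $\varphi$-twisted conjugate;
\item the set of $n\in\Z$ for which $\Fix(\iota_{a^n}\psi)$ is finitely generated.
\end{enumerate}
\end{thm}

On the way we extend Brinkmann's theorem to all automorphisms of right-angled Artin groups, twisted or not.

\begin{thm}\label{orbit}
There is an algorithm which, given $\Gamma$, an automorphism $\varphi$ of $A_\Gamma$ and $u,v\in A_\Gamma$, computes the set of all $k\in\Z$ for which $\varphi^k(u)$ is conjugate to $v$. (This set is empty or a coset of a subgroup of $\Z$.)
\end{thm}

\begin{cor}\label{torus}
The conjugacy problem in $A_\Gamma\rtimes_\varphi\Z$ is solvable for every untwisted $\varphi$, uniformly in $\Gamma$ and $\varphi$. For some $\Gamma$ and some twisted $\varphi$ it is unsolvable.
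\end{cor}

An automorphism is given by the images of the generators. Our algorithms include unbounded searches which we prove to terminate, and we make no claim about running time. In particular, they are not efficient in the sense of~\cite{BM}. We do not use the algorithms of~\cite{BM,FH,Br} or the finite generation theorem of~\cite{Fi}, so the paper contains new proofs of these decidability and finiteness results. We do not know whether Problem~A is solvable for twisted automorphisms when $\Gamma$ has no triangles.

Several ideas come from earlier work. The graph $D_\varphi$ and the preferred directions are due to Goldstein and Turner~\cite{GT}. Turner~\cite{Tu} applied them to irreducible train tracks, and the reduction of the remaining cases to an orbit problem is the strategy of~\cite{BM}. The use of medians in the study of fixed point subgroups is due to Fioravanti~\cite{Fi}. Our treatment of invariant trees follows the pattern of Pr\'eaux~\cite{Pr}, also used in~\cite{Mar}. The proof of Theorem~\ref{negative} starts from Conway's encoding of machines by maps between arithmetic progressions~\cite{Co}. Kazachkov~\cite{Ka} recently realized such maps by cylinders $\Z^2/\langle(p,-q)\rangle$ to show that subgroup membership is undecidable in the right-angled Artin group of the pentagon. We produce the same cylinders inside twisted conjugacy classes.

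\section{Preliminaries}\label{sec:prelim}

Let $A=A_\Gamma$. We identify a set of vertices of $\Gamma$ with the subgraph it spans. For $\Lambda\subseteq\Gamma$, let $\Lambda^\perp$ be the set of vertices adjacent to every vertex of $\Lambda$. Thus $\lk(v)=\{v\}^\perp$ and $\st(v)=\lk(v)\cup\{v\}$. The subgroups $A_\Lambda=\langle\Lambda\rangle$ are called {\it special}, and their conjugates {\it parabolic}. The {\it rank} of a conjugate of $A_\Lambda$ is $|\Lambda|$, which is the rank of its abelianization. We use the following standard facts; see~\cite{Ser,CGW,AM,Fi}.

\begin{enumerate}
\item[(P1)] The word problem, the conjugacy problem and membership in special subgroups are solvable in $A$.
\item[(P2)] If $u$ is shortest in $A_\Lambda uA_\Delta$, then $A_\Lambda\cap uA_\Delta u^{-1}$ is generated by the vertices of $\Lambda\cap\Delta$ which commute with $u$. Hence intersections of parabolic subgroups are parabolic and computable. A parabolic subgroup properly contained in a parabolic subgroup $P$ is parabolic in $P$ and has smaller rank.
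\item[(P3)] The normalizer of $A_\Lambda$ is $A_\Lambda\times A_{\Lambda^\perp}$.
\item[(P4)] The Cayley graph of $A$, with metric $d(x,y)=|x^{-1}y|$, is a median graph. The median $\med(x,y,z)$ is $1$-Lipschitz in each variable and commutes with left multiplication. Every coset $Y$ of a special subgroup is convex. Each $x\in A$ has a {\it gate} in $Y$: the unique $y\in Y$ with $\med(x,y,z)=y$ for all $z\in Y$. The gate map is $1$-Lipschitz and preserves medians.
\end{enumerate}

A number $\kappa$ is a {\it median constant} of an automorphism $\varphi$ if
$$d\bigl(\varphi(\med(x,y,z)),\,\med(\varphi(x),\varphi(y),\varphi(z))\bigr)\leqslant\kappa\qquad\text{for all }x,y,z\in A.$$

\begin{thm}[Fioravanti~\cite{Fi}]\label{fior}
An automorphism of $A_\Gamma$ has a median constant if and only if it is untwisted.
\end{thm}

\begin{lem}\label{kappa}
A median constant of a given untwisted automorphism can be computed.
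\end{lem}

\begin{proof}
By enumeration we can write the automorphism as a product of untwisted generators and their inverses. If $\varphi,\psi$ have constants $\kappa,\kappa'$ and $\psi$ is $L$-Lipschitz, then $\psi\varphi$ has constant $L\kappa+\kappa'$. Inversions and graph automorphisms have constant $0$. So it suffices to show that $1$ is a constant for $\psi$, where $\psi^{\pm1}$ is a fold or a partial conjugation with multiplier $w$.

For $v\in\Gamma$, let $T_v$ be the Bass--Serre tree of the HNN splitting of $A$ with base $A_{\Gamma\setminus v}$ and stable letter $v$. The map $A\to T_v$, $x\mapsto xA_{\Gamma\setminus v}$, preserves medians, and the edges of $T_v$ correspond to the hyperplanes labeled by $v$. If $v\ne w$, then $\psi$ preserves $A_{\Gamma\setminus v}$ and $\psi(v)\in\langle w\rangle v\langle w\rangle$. Hence $\psi$ induces an automorphism of $T_v$. It follows that if $\med(x,y,z)=1$, then $\med(\psi(x),\psi(y),\psi(z))$ lies in $\langle w\rangle$. Let $\eta:A\to\langle w\rangle\cong\Z$ be the gate map. It remains to show that $|\eta(\psi(x))-\eta(x)|\leqslant1$ for all $x$.

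The subgroup $A_{\st(w)}$ is fixed pointwise by $\psi$, and left multiplication by one of its elements adds a constant to $\eta$. So we may assume that $x\neq1$ and that the gate of $x$ in $A_{\st(w)}$ is $1$. Then $\eta(x)=0$, and a reduced word for $x$ begins with a letter $u=v^{\pm1}$, where $v\notin\st(w)$. Write $\psi(u)=w^\varepsilon uw^{\varepsilon'}$ with $|\varepsilon|\leqslant1$. The action of $\psi$ on $T_v$ shows that the hyperplane dual to the edge $[w^\varepsilon,w^\varepsilon u]$ separates $\psi(x)$ from $\langle w\rangle$. This hyperplane crosses no hyperplane labeled by $w$. Therefore $\eta(\psi(x))=\varepsilon$.
\end{proof}

Let $M=A\rtimes_\varphi\langle t\rangle$, where $txt^{-1}=\varphi(x)$. For $s,s'\in At$ we put
$$\Tr(s',s)=\{a\in A\mid as'a^{-1}=s\},\qquad C(s)=\Tr(s,s).$$
Then $C(gt)=\Fix(\iota_g\varphi)$, and $\Tr(ht,gt)\neq\varnothing$ if and only if $g$ and $h$ are $\varphi$-twisted conjugate.

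\begin{defn}
A {\it solution for $\varphi$} is a procedure which, given $s,s'\in At$, finds a finite generating set of $C(s)$ and decides whether $\Tr(s',s)$ is empty.
\end{defn}

An element of a nonempty set $\Tr(s',s)$ can be found by enumeration. A solution for $\varphi$ yields solutions for $\iota_g\varphi$ and for $\theta\varphi\theta^{-1}$, for any $g\in A$ and $\theta\in\operatorname{Aut}(A)$.

\section{Sketch of the proof}

{\bf A.} We construct a solution for $\varphi$ by induction on the number of vertices of $\Gamma$. Two tools are independent of the induction. The first is Theorem~\ref{orbit}. In Section~\ref{sec:orbit} we reduce it to the orbit problem for integer matrices. The second is the median constant. In Section~\ref{sec:D} it allows us to replace $\varphi$ by a power, and to bound the number of cosets of a parabolic subgroup which are invariant under $s$, up to the action of $C(s)$.

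\medskip

{\bf B.} Suppose that $M$ acts on a set in which the $A$-stabilizers are proper parabolic subgroups. If $s$ has a fixed point, we explore its fixed set modulo $C(s)$ and apply the induction hypothesis at each point. If $s$ translates an axis, the only new unknown is the amount by which a conjugator shifts one axis along the other. Theorem~\ref{orbit} determines this amount. Both procedures are described in Section~\ref{sec:sets}.

\medskip

{\bf C.} If $\Gamma$ is a join, the problem splits as a product. If $\Gamma$ is connected and is not a join, then a power of $\varphi$ preserves a splitting of $A$ as an amalgam of special subgroups, and part~B applies to its Bass--Serre tree (Section~\ref{sec:tree}).

\medskip

{\bf D.} If $\Gamma$ is disconnected, we represent $\varphi$ by an irreducible train track map of a tree with trivial edge stabilizers. The lower strata are absorbed in the vertex groups, so only one stratum has to be analyzed. A flow line of $s$ either ends at a fixed point, or escapes at a rate which we can detect, or consists eventually of periodic Nielsen paths. Each case leads to a finite search or to part~B (Sections~\ref{sec:tt} and~\ref{sec:flow}).

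\medskip

{\bf E.} For a twisted automorphism the bound in part~A fails. Twists act on two commuting generators as on counters, and generators which commute with only one of the two act as zero tests. This gives Theorem~\ref{negative} (Section~\ref{sec:neg}).

\section{Orbits of conjugacy classes}\label{sec:orbit}

In this section $\varphi$ is an arbitrary automorphism of $A$. We use two known results. Toinet~\cite{To} proved that two non-conjugate elements of $A$ have non-conjugate images in some finite $p$-group, for every prime $p$. Kannan and Lipton~\cite{KL} gave an algorithm which, for a rational square matrix $N$ and rational vectors $x,y$, decides whether $N^kx=y$ for some $k\geqslant0$.

\begin{proof}[Proof of Theorem~\ref{orbit}]
Some power $\varphi^m$ acts trivially on $H_1(A;\Z/3)$. Treating the residues of $k$ modulo $m$ separately, we may assume that $m=1$. If $\varphi(u)$ is conjugate to $u$, the required set is $\Z$ or empty, and (P1) tells us which. Assume that $\varphi(u)$ is not conjugate to $u$.

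Let $I$ be the augmentation ideal of $\Z A$. Let $W_n$ be the quotient of $\Z A/I^n$ by the additive subgroup generated by all $xy-yx$. The ring $\Z A/I^n$ is the ring of polynomials in the partially commuting variables $w-1$, $w\in\Gamma$, truncated in degree $n$. Hence $W_n$ is free abelian. A basis is given by the monomials of degree less than $n$, modulo the equivalence generated by $\mu\nu\sim\nu\mu$. The automorphism $\varphi$ acts on $W_n$ by a computable matrix $N$. The image $\bar x\in W_n$ of $x\in A$ depends only on the conjugacy class of $x$.

By Toinet's theorem, $u$ and $\varphi(u)$ have non-conjugate images in a finite $p$-group $P$. The augmentation ideal of $\mathbb F_pP$ is nilpotent, and the quotient of $\mathbb F_pP$ by the span of all $xy-yx$ has the conjugacy classes of $P$ as a basis. So $N\bar u\neq\bar u$ for some $n$, and we can find such an $n$.

We claim that the $N$-orbit of $\bar u$ is infinite. Since $I^j/I^{j+1}$ is a quotient of $H_1(A)^{\otimes j}$, every eigenvalue of $N$ is a product of eigenvalues of $\varphi$ on $H_1(A)$. It therefore has the form $1+3\xi$, where $\xi$ is an algebraic integer. If it is a root of unity, then all Galois conjugates of $\xi$ have absolute value less than $1$, so $\xi=0$. Consequently $1+N+\dots+N^{k-1}$ is injective for every $k\geqslant1$. Applying it to $(N-1)\bar u\neq0$ gives $N^k\bar u\ne\bar u$.

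Thus at most one $k\in\Z$ satisfies $N^k\bar u=\bar v$. We apply the Kannan--Lipton algorithm to $(\bar u,\bar v)$ and to $(\bar v,\bar u)$ to decide whether it exists. If it does, we find it and test whether $\varphi^k(u)$ is conjugate to $v$.
\end{proof}

\begin{defn}
A {\it parabolic $M$-set} is a finite disjoint union $\Omega$ of coset spaces $A/P$, where the $P$ are proper special subgroups, together with an extension of the left action of $A$ to $M$. It is specified by the $t$-images of the cosets $P$. We write $A_\omega$ for the stabilizer of $\omega\in\Omega$ in $A$.
\end{defn}

\begin{prop}\label{tuples}
Given a parabolic $M$-set $\Omega$, an element $s\in At$ and tuples $\sigma,\sigma'\in\Omega^r$, one can compute the set of $k\in\Z$ with $s^k\sigma\in A\sigma'$.
\end{prop}

\begin{proof}
The condition does not change if we replace $s$ by $t$. Treating residues of $k$ separately, we may assume that $t$ preserves every $A$-orbit in $\Omega$. We may also assume that the $i$-th entries of $\sigma$ and $\sigma'$ lie in the same orbit $A/P_i$. Write $t\cdot P_i=g_iP_i$, so that $\varphi(P_i)=g_iP_ig_i^{-1}$. The group
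$$\widehat A=\langle A,u_1,\dots,u_r\mid [u_i,P_i]=1,\ i=1,\dots,r\rangle$$
is a right-angled Artin group, and $\varphi$ extends to an automorphism of it by $u_i\mapsto g_iu_ig_i^{-1}$. For $\tau=(a_1P_1,\dots,a_rP_r)$ put
$$w(\tau)=(a_1u_1a_1^{-1})\cdots(a_ru_ra_r^{-1}).$$
Then $\varphi(w(\tau))=w(t\tau)$, and $w(a\tau)=aw(\tau)a^{-1}$ for $a\in A$.

Suppose that $w(\tau)$ and $w(\tau')$ are conjugate in $\widehat A$. Consider the Bass--Serre tree of $\widehat A$, viewed as a multiple HNN extension of $A$. The axes of both elements pass through the base vertex, and from there they cross edges of types $u_1,\dots,u_r$ periodically in this order. After multiplication by a power of $w(\tau')$, a conjugator therefore fixes the base vertex. So $w(a\tau)=w(\tau')$ for some $a\in A$. Kill all $u_j$ with $j\neq i$, and note that the centralizer of $u_i$ in $A$ is $P_i$. We see that the $i$-th entries of $a\tau$ and $\tau'$ agree for each $i$.

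Hence $t^k\sigma\in A\sigma'$ if and only if $\varphi^k(w(\sigma))$ is conjugate to $w(\sigma')$. Now apply Theorem~\ref{orbit}.
\end{proof}

\section{The graph $D_\varphi$}\label{sec:D}

From here to the end of Section~\ref{sec:end}, the automorphism $\varphi$ is untwisted and $\kappa$ is a median constant for it.

The graph $D_\varphi$ has vertex set $A$. For every $g\in A$ and $v\in\Gamma$ it has an edge with label $v$ from $g$ to $v^{-1}g\varphi(v)$. A path from $g$ whose label represents $x$ ends at $x^{-1}g\varphi(x)$. So the components of $D_\varphi$ are the twisted conjugacy classes, and the labels of closed paths at $g$ represent the elements of $C(gt)$. Let $D_\varphi(R)$ be the finite subgraph spanned by the elements of length at most $R$.

We call $R'\geqslant R$ a {\it bound for $R$} if, whenever $|g|\leqslant R$ and $|x^{-1}g\varphi(x)|\leqslant R$, the element $x$ is represented by the label of a path in $D_\varphi(R')$ starting at $g$.

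\begin{lem}\label{bounds}
A solution for $\varphi$ yields a procedure which computes a bound for any given $R$, and conversely.
\end{lem}

\begin{proof}
Suppose that we have a solution. For all $g,h\in D_\varphi(R)$, compute generators of $C(gt)$ and, if there is one, an element of $\Tr(ht,gt)$. Represent these elements by paths from $g$, and choose $R'\geqslant R$ such that $D_\varphi(R')$ contains all these paths. Since a nonempty set $\Tr(ht,gt)$ is a coset of $C(gt)$, the number $R'$ is a bound.

Conversely, let $R'$ be a bound for $\max\{|g|,|h|\}$. Then $g$ and $h$ are twisted conjugate if and only if they are connected in $D_\varphi(R')$. The labels of generators of $\pi_1(D_\varphi(R'),g)$ generate $C(gt)$.
\end{proof}

\begin{prop}\label{roots}
Let $m\geqslant1$. A solution for $\varphi^m$ yields a solution for $\varphi$.
\end{prop}

\begin{proof}
We compute a bound for a given $R$. Put $L=\max_{v\in\Gamma}|\varphi(v)|$, $L_1=1+L+\dots+L^{m-1}$ and $R_1=L_1R$. Let $R_2$ be a bound for $R_1$ with respect to $\varphi^m$.

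Suppose that $|g|\leqslant R$ and $|y^{-1}g\varphi(y)|\leqslant R$. The map $\Phi(x)=g\varphi(x)$ is $L$-Lipschitz, and it moves $1$ and $y$ by at most $R$. We need an edge path from $1$ to $y$ in the Cayley graph on which the displacement $d(x,\Phi x)$ is bounded by a computable function of $R$.

The maps $\Phi,\dots,\Phi^m$ move $1$ and $y$ by at most $R_1$. Since $\Phi^m(x)=\Phi^m(1)\varphi^m(x)$, there is an edge path $1=p_0,\dots,p_n=y$ with $d(p_j,\Phi^mp_j)\leqslant R_2$ for all $j$. The operation $a\vee b=\med(a,b,y)$ is commutative, associative and idempotent. It satisfies
$$d(\Phi(a\vee b),\Phi a\vee\Phi b)\leqslant\kappa+R.$$
Put $J(p)=p\vee\Phi p\vee\dots\vee\Phi^{m-1}p$. Then $\Phi J(p)$ is within $(m-1)(\kappa+R)$ of $\Phi p\vee\dots\vee\Phi^mp$. Hence
$$d(J(p_j),\Phi J(p_j))\leqslant(m-1)(\kappa+R)+R_2.$$
The map $J$ is $L_1$-Lipschitz, $J(y)=y$, and $d(1,J(1))\leqslant mR_1$. Join the consecutive points $1,J(p_0),\dots,J(p_n)=y$ by geodesics. The displacement is an $(L+1)$-Lipschitz function. So on the resulting path it is at most
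$$(m-1)(\kappa+R)+R_2+(L+1)(L_1+mR_1).\qedhere$$
\end{proof}

\begin{lem}\label{gate}
Let $P$ be a special subgroup with $\varphi(P)=P$, and suppose that $x^{-1}g\varphi(x)\in P$. Then there is $y\in xP$ with $|y^{-1}g\varphi(y)|\leqslant|g|+\kappa$.
\end{lem}

\begin{proof}
The map $\Phi(z)=g\varphi(z)$ restricts to a bijection of $xP$. Let $y$ and $y'$ be the gates in $xP$ of $1$ and of $g=\Phi(1)$. Then $d(y,y')\leqslant|g|$. Choose $z\in xP$ with $\Phi(z)=y'$. Since $y=\med(1,y,z)$, the point $\Phi(y)$ is within $\kappa$ of $\med(g,\Phi(y),y')=y'$.
\end{proof}

\section{Fixed points and axes in parabolic $M$-sets}\label{sec:sets}

In Sections~\ref{sec:sets}--\ref{sec:flow} we assume the following induction hypothesis.

\medskip

(IH) We have an algorithm which produces a solution for every untwisted automorphism of every right-angled Artin group whose graph has fewer vertices than $\Gamma$.

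\medskip

Let $\Omega$ be a parabolic $M$-set, and let $\Omega^s$ be the set of points fixed by $s$.

\begin{lem}\label{local}
Let $s,s'\in At$.
\begin{enumerate}
\item If $s$ normalizes a proper parabolic subgroup $P$ and $s'\in Ps$, then one can compute generators of $C(s)\cap P$ and decide whether $\Tr(s',s)$ meets $P$.
\item If $\omega\in\Omega^s$ and $\omega'\in\Omega^{s'}$, then one can compute generators of $C(s)_\omega=C(s)\cap A_\omega$ and decide whether some $a\in\Tr(s',s)$ satisfies $a\omega'=\omega$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) After a conjugation, $P$ is special and hence convex. So the automorphism of $P$ induced by $s$ has a median constant. It is untwisted by Theorem~\ref{fior}, and (IH) applies.

(2) We may assume that $a_0\omega'=\omega$ for some $a_0\in A$. Then $a_0s'a_0^{-1}\in A_\omega s$, and we apply (1) with $P=A_\omega$.
\end{proof}

\begin{lem}\label{explore}
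Let $\omega_0\in\Omega^s$. Suppose that $\Omega^s$ is the vertex set of a connected graph on which $C(s)$ acts with finitely many orbits of vertices. Suppose also that, for each $\omega\in\Omega^s$, we can compute a finite set $N(\omega)\subseteq\Omega^s$ such that $C(s)_\omega N(\omega)$ contains all neighbors of $\omega$. Then we can compute generators of $C(s)$. Given $s'\in At$ and $\omega'\in\Omega^{s'}$, we can decide whether $\Tr(s',s)$ is empty.
\end{lem}

\begin{proof}
Start with $V=\{\omega_0\}$. For each $\omega\in V$ and $\nu\in N(\omega)$, use Lemma~\ref{local} to decide whether $\nu\in C(s)V$. If so, find $a_\nu\in C(s)$ with $\nu\in a_\nu V$. If not, add $\nu$ to $V$ and put $a_\nu=1$. The points of $V$ lie in distinct $C(s)$-orbits, so the process stops.

Let $H$ be generated by the elements $a_\nu$ and the groups $C(s)_\omega$, $\omega\in V$. The set $HV$ contains all neighbors of its points, so $HV=\Omega^s$. If $a\in C(s)$, then $a\omega_0=h\omega$ for some $h\in H$ and $\omega\in V$. This forces $\omega=\omega_0$ and $a\in H$. Thus $H=C(s)$. Finally, $\Tr(s',s)\neq\varnothing$ if and only if some element of $\Tr(s',s)$ takes $\omega'$ into $V$. This is decidable by Lemma~\ref{local}.
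\end{proof}

\begin{lem}\label{axes}
Let $s,s'\in At$ and $N\geqslant1$. Let $(z_i)_{i\in\Z}$ and $(z'_i)_{i\in\Z}$ be given sequences in $\Omega$ with $sz_i=z_{i+N}$ and $s'z'_i=z'_{i+N}$. Suppose that for every $a\in\Tr(s',s)$ there is $c\in\Z$ with $az'_i=z_{i+c}$ for all $i$. Then one can decide whether $\Tr(s',s)$ is empty. If $s'=s$ and $z_i'=z_i$, one can compute generators of $C(s)$.
\end{lem}

\begin{proof}
Let $Q=\bigcap_iA_{z_i}$ and $n=|\Gamma|$. Fix $c$, and let $Q_j$ be the stabilizer in $A$ of the $jN$ terms $z_c,\dots,z_{c+jN-1}$. Then $Q_{j+1}=Q_j\cap sQ_js^{-1}$. By (P2), we have $Q_{j+1}=Q_j$ for some $j\leqslant n$. For this $j$, the parabolic subgroups $Q_j\subseteq sQ_js^{-1}$ have the same rank, so they are equal, and $Q_j=Q$. Thus any $nN$ consecutive terms of $(z_i)$ have stabilizer $Q$. In particular, $Q$ is a computable proper parabolic subgroup, and $s$ normalizes it.

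Let $\sigma_c=(z_c,\dots,z_{c+(n+1)N-1})$, and define $\sigma'_c$ in the same way. Suppose that $a\sigma'_0=\sigma_c$ with $a\in A$. Then $as'a^{-1}$ and $s$ agree on $nN$ consecutive terms of $(z_i)$. Therefore
\begin{equation}\label{shift}
as'a^{-1}\in Qs\qquad\text{and}\qquad az'_i=z_{i+c}\ \text{ for all }i.
\end{equation}
The same holds with $s$ and $(z_i)$ in place of $s'$ and $(z_i')$. It follows that $\{c\mid\sigma_c\in A\sigma_0\}$ is a subgroup $p\Z$, and that $I=\{c\mid\sigma_c\in A\sigma'_0\}$ is empty or a coset of $p\Z$. Since $\sigma_{c+kN}=s^k\sigma_c$, Proposition~\ref{tuples} computes $p$ and $I$.

We claim that some $y\in C(s)$ satisfies $y\sigma_0=\sigma_p$. Find $y\in A$ with $y\sigma_0=\sigma_p$. By \eqref{shift}, it normalizes $Q$ and $ysy^{-1}\in Qs$. After a conjugation we may assume that $Q=A_\Lambda$. By (P3), after multiplying $y$ by an element of $Q$, we may assume that $y\in A_{\Lambda^\perp}$. Let $\psi$ be the automorphism of $A$ induced by $s$. Then $\psi(Q)=Q$ and $\psi(y)=qy$ for some $q\in Q$. For every $j$ we have
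$$\med(1,y^j,\psi^{-1}(q^j))=1,\qquad \med(1,\psi(y^j),q^j)=\med(1,q^jy^j,q^j)=q^j.$$
Since $\psi$ has a median constant, the powers of $q$ have bounded length. So $q=1$, which proves the claim.

If $I=\varnothing$, then $\Tr(s',s)=\varnothing$. Otherwise fix $c_0\in I$ and $a_0\in A$ with $a_0\sigma'_0=\sigma_{c_0}$. Every element of $\Tr(s',s)$ can be multiplied by a power of $y$ so that it takes $\sigma'_0$ to $\sigma_{c_0}$, and then it lies in $Qa_0$. So $\Tr(s',s)\ne\varnothing$ if and only if $\Tr(a_0s'a_0^{-1},s)$ meets $Q$. For the same reason $C(s)$ is generated by $y$ and $C(s)\cap Q$. Lemma~\ref{local}(1) completes the proof.
\end{proof}

\section{Automorphisms which preserve a tree}\label{sec:tree}

\begin{prop}\label{tree}
Let $T$ be the Bass--Serre tree of a given splitting of $A$ as a finite graph of groups, whose vertex and edge groups are proper special subgroups and whose edge maps are inclusions. Suppose that we are given an extension of the action to $M$ which preserves every $A$-orbit of oriented edges. Then one can construct a solution for $\varphi$.
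\end{prop}

\begin{proof}
The vertices of $T$ form a parabolic $M$-set. Using normal forms we can compute geodesics in $T$. For $s\in At$ we can therefore find either a fixed vertex or an axis. If $s$ and $s'$ have different translation lengths, then $\Tr(s',s)=\varnothing$. If both have translation length $N>0$, we apply Lemma~\ref{axes} to the sequences of vertices on the two oriented axes.

Suppose that $s$ and $s'$ have fixed vertices. We check the hypotheses of Lemma~\ref{explore} for the fixed subtree of $s$.

Let $v$ be a vertex with special stabilizer. Choose $r\in At$ fixing $v$, let $\psi$ be the automorphism of $A$ induced by $r$, and write $s=gr$. Then $s$ fixes $xv$ if and only if $x^{-1}g\psi(x)\in A_v$. By Lemma~\ref{gate}, we may choose $x$ in its coset $xA_v$ so that $x^{-1}g\psi(x)$ has length at most $|g|+\kappa'$, where $\kappa'$ is a median constant of $\psi$. Two elements $x$ which give the same value $x^{-1}g\psi(x)$ lie in the same coset $C(s)x$. So there are finitely many $C(s)$-orbits of fixed vertices.

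Now let $v$ be fixed by $s$. The edges starting at $v$ form finitely many $A_v$-orbits. Consider one of them, $A_ve$. After a conjugation, $A_e$ and $A_v$ are special. Choose $r\in At$ fixing $e$, and define $\psi,\kappa'$ and $g\in A_v$ as before. By Lemma~\ref{gate}, each $s$-fixed edge in $A_ve$ has the form $xe$, where $x\in A_v$ and $h=x^{-1}g\psi(x)$ is an element of $A_e$ of length at most $|g|+\kappa'$. We compute $\kappa'$ by Lemma~\ref{kappa}. For each of the finitely many such $h$, Lemma~\ref{local}(1) decides whether there is $x\in A_v$ with $x^{-1}g\psi(x)=h$. If so, we find one. The resulting edges $xe$ represent all $C(s)_v$-orbits of $s$-fixed edges in $A_ve$. Their terminal vertices, over all orbits $A_ve$, form the required set $N(v)$.
\end{proof}

Call an untwisted automorphism {\it pure} if it is a product of inversions, partial conjugations, folds and their inverses. Graph automorphisms permute these generators. So we can compute a pure power of any untwisted automorphism, together with a factorization into pure generators. Inner automorphisms are pure.

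\begin{prop}\label{amalgam}
Suppose that $\Gamma$ is connected, has at least two vertices and is not a join. Then one can find proper subsets $\Gamma_1,\Gamma_2\subset\Gamma$ with
$$A=A_{\Gamma_1}*_{A_{\Gamma_1\cap\Gamma_2}}A_{\Gamma_2}$$
and with the following property. For every pure $\varphi$ one can find $g\in A$ such that $\iota_g\varphi$ preserves both $A_{\Gamma_1}$ and $A_{\Gamma_2}$.
\end{prop}

\begin{proof}
Since $\Gamma$ is not complete, there is an inclusion-minimal set $S$ such that $\Gamma\setminus S$ is disconnected. It is nonempty. By minimality, every vertex of $S$ has a neighbor in every component of $\Gamma\setminus S$. In particular, a component with a single vertex lies in $S^\perp$. Since $\Gamma$ is not a join, some component $D$ is not contained in $S^\perp$. Let $D'$ be the union of the other components, and put
$$\Gamma_1=S\cup D,\qquad\Gamma_2=S\cup S^\perp\cup D'.$$
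These are proper subsets which cover $\Gamma$. No edge joins $\Gamma_1\setminus\Gamma_2=D\setminus S^\perp$ to $\Gamma_2\setminus\Gamma_1=D'$, so we have the stated amalgam. It suffices to check the last assertion for the pure generators. For inversions it is clear.

Consider a fold $v\mapsto vw$. If $v\in S$, then $w$ has neighbors in two components of $\Gamma\setminus S$, so $w\in S$. If $v\in S^\perp$, then $w\in S^\perp$. If $v$ lies in a component $E$ with more than one vertex, then $w$ has a neighbor in $E$, so $w\in E\cup S$. These cases show that $v\in\Gamma_i$ implies $w\in\Gamma_i$. Hence the fold preserves both subgroups.

Consider a partial conjugation by $w$. If $w\in\Gamma_1\cap\Gamma_2$, it preserves both subgroups. If $w\in D'$, then $\Gamma_1\setminus\st(w)=D\cup(S\setminus\st(w))$ is connected. If $w\in D\setminus S^\perp$, then $S\setminus\st(w)$ is nonempty and $D'$ is disjoint from $\st(w)$, so $\Gamma_2\setminus\st(w)$ is connected. Thus, when $w\notin\Gamma_i$, the partial conjugation or its composition with $\iota_w^{-1}$ is the identity on $A_{\Gamma_i}$. It also preserves the other factor, which contains $w$.
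\end{proof}

\section{Train tracks for free products}\label{sec:tt}

In this section and the next, $\Gamma$ is disconnected. We use the following form of the train track theorem. It is due to Bestvina and Handel~\cite{BH} for free groups. For free products see Collins and Turner~\cite{CT}, Francaviglia and Martino~\cite{FM} and Lyman~\cite{Ly}. One obtains it by working relative to a maximal proper $\varphi$-invariant free factor system.

\begin{thm}\label{tt}
There exist a simplicial $A$-tree $T$ and a map $f:T\to T$ with the following properties.
\begin{enumerate}
\item The quotient $T/A$ is finite, the edge stabilizers are trivial, and the vertex stabilizers are proper subgroups. The nontrivial ones are permuted by $\varphi$.
\item The map $f$ sends vertices to vertices, and $f(ax)=\varphi(a)f(x)$ for $a\in A$, $x\in T$.
\item Every power of $f$ is injective on every edge.
\item The transition matrix of $f$ on the edges of $T/A$ is irreducible.
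\end{enumerate}
\end{thm}

Let $Df$ be the induced map on directions. A {\it turn} is a pair of distinct directions at one point. It is {\it illegal} if some power of $Df$ identifies the two directions, and {\it legal} otherwise. A segment is {\it legal} if it contains no illegal turn. Condition~(3) says that the images of edges are nondegenerate legal segments.

Let $n$ be the number of $A$-orbits of directions at vertices. If two such orbits are merged by some power of $Df$, they are merged by $Df^n$. Distinct directions in the same orbit are never identified, because edge stabilizers are trivial. So a turn is illegal if and only if $Df^n$ identifies its directions. It follows that legality is decidable, and that there are only finitely many $A$-orbits of illegal turns.

Call a splitting of $A$ {\it standard} if it arises as follows. Take a finite connected graph with a maximal subtree. Label the edges outside the subtree bijectively by some of the isolated vertices of $\Gamma$; these are the stable letters. Distribute the remaining components of $\Gamma$ among the vertices; they generate the vertex groups. The edge groups are trivial.

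\begin{lem}\label{findtt}
One can find an untwisted $\theta$ and a pair $(T,f)$ as in Theorem~\ref{tt} for $\theta^{-1}\varphi\theta$, where $T$ is the tree of a standard splitting.
\end{lem}

\begin{proof}
Take $(T,f)$ for $\varphi$. Refine the corresponding free decomposition of $A$ to a Grushko decomposition. By uniqueness, its noncyclic factors are conjugates of the groups $A_\Delta$, one for each component $\Delta$ of $\Gamma$ with more than one vertex. The number of its cyclic factors is the number of isolated vertices. So some automorphism $\theta$, which restricts to a conjugation on each of these $A_\Delta$, carries a standard splitting to the splitting given by $T$. By the Fouxe-Rabinovitch generation theorem (see~\cite{Gi}), $\theta$ is a product of partial conjugations and of folds, inversions and permutations of isolated vertices. Hence it is untwisted, and the required data exist.

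Up to reparametrization of edges, $f$ is determined by the images of finitely many vertices. Conditions (1)--(4) are decidable from this information. So the data can be found by enumeration.
\end{proof}

Replace $\varphi$ by $\theta^{-1}\varphi\theta$, and let $\lambda$ be the Perron--Frobenius eigenvalue of the transition matrix. If $\lambda=1$, then $f$ permutes the edges and is an automorphism of $T$. Proposition~\ref{tree} then applies to a power of $\varphi$. Assume from now on that $\lambda>1$.

Give the edges lengths in $\mathbb Q(\lambda)$ so that $f$ stretches each edge linearly by $\lambda$. In this section and the next, $d$ is the resulting metric on $T$. All points that we compute have coordinates in $\mathbb Q(\lambda)$. An element $s=gt$ acts on $T$ by the map $x\mapsto gf(x)$.

Let $\Omega\subset T$ be the preimage of a finite union of periodic orbits of the map induced by $f$ on $T/A$. By Theorem~\ref{tt}(1), we have $\varphi(A_x)=A_{f(x)}$ for $x\in\Omega$. So $f$ is a bijection of $\Omega$, and $\Omega$ is a parabolic $M$-set.

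We also need bounded cancellation (see~\cite{BFH1}): the set $f([x,y])$ lies within $\lambda\operatorname{vol}(T/A)$ of $[f(x),f(y)]$. Indeed, after rescaling and subdivision, $f$ factors through finitely many equivariant folds. Each of them identifies two edges from different orbits. It contributes their length to the cancellation and removes the same length from the volume of the quotient. Put $B=\lambda\operatorname{vol}(T/A)/(\lambda-1)$. Then $f^k([x,y])$ lies within $B\lambda^k$ of $[f^k(x),f^k(y)]$.

Define an $A$-invariant pseudometric on $T$ by
$$\di(x,y)=\lim_{k\to\infty}\lambda^{-k}d(f^k(x),f^k(y)).$$
We have $\di\leqslant d$, with equality on legal segments, and $\di(sx,sy)=\lambda\di(x,y)$ for $s\in At$. Bounded cancellation and the triangle inequality give
\begin{align}
\di(x,z)+\di(z,y)&\leqslant\di(x,y)+2B\qquad\text{for }z\in[x,y],\label{bbt}\\
(\lambda-1)\di(x,y)&\leqslant\di(x,sx)+\di(y,sy).\label{disp}
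\end{align}
The number of illegal turns in $[f^k(x),f^k(y)]$ does not increase with $k$. If $[x,y]$ has $\nu$ illegal turns, then $\nu$ applications of \eqref{bbt} give
$$0\leqslant\lambda^{-k}d(f^k(x),f^k(y))-\di(x,y)\leqslant2B\nu\lambda^{-k}.$$
So $\di(x,y)$ can be computed to any precision.

Call a segment $[x,y]$ {\it periodic} if $(f^p(x),f^p(y))\in A\cdot(x,y)$ for some $p\geqslant1$. The next lemma is a version for free products of Lemmas 4.2.5 and 4.2.6 of~\cite{BFH2}. The proof has to allow for vertices of infinite valence.

\begin{lem}\label{split}
Let $x\neq y$ and $\di(x,y)=0$. Suppose that all segments $\mu_k=[f^k(x),f^k(y)]$ have the same number $\nu$ of illegal turns. Then there are points $x=z_0,\dots,z_\nu=y$ such that:
\begin{enumerate}
\item for every $k$, the point $f^k(z_j)$ lies in the $j$-th maximal legal subsegment of $\mu_k$ and is not at an illegal turn of $\mu_k$;
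\item for large $k$, all segments $[f^k(z_j),f^k(z_{j+1})]$ are periodic.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\gamma_0^k,\dots,\gamma_\nu^k$ be the maximal legal subsegments of $\mu_k$. The segment $\mu_{k+1}$ is a concatenation of subsegments of $f(\gamma^k_0),\dots,f(\gamma^k_\nu)$. It has $\nu$ illegal turns, so none of these subsegments is degenerate, and $\gamma_j^{k+1}\subseteq f(\gamma_j^k)$. The preimages of the $\gamma_j^k$ in $\gamma_j^0$ under $f^k$ are therefore nested compact intervals. Their lengths tend to $0$ because $\di(x,y)=0$. Let $z_j$ be their common point. Then $z_0=x$ and $z_\nu=y$.

Suppose that $f^k(z_j)$ is at an illegal turn of $\mu_k$. Since $f^{k+1}(z_j)\in\gamma_j^{k+1}$, no cancellation occurs at this turn, and its image is an illegal turn of $\mu_{k+1}$ at $f^{k+1}(z_j)$. By induction the turn never degenerates, which is a contradiction.

(2) Fix $j$. By (1), the segment $\rho_k=[f^k(z_j),f^k(z_{j+1})]$ has exactly one illegal turn, and its endpoints are at $\di$-distance $0$. Let $\alpha_k,\beta_k$ be the two legal branches of $\rho_k$, oriented away from the vertex of the illegal turn. They have the same length, which is at most $B$ by \eqref{bbt}. Moreover, $\alpha_{k+1}$ is a nondegenerate terminal subsegment of $f(\alpha_k)$ which starts at a vertex, and similarly for $\beta_{k+1}$.

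Let $\delta_k,\delta'_k>0$ be the lengths of the last, possibly partial, edges of $\alpha_k$ and $\beta_k$. The number $\delta_k-\delta_k'$ is a difference of lengths of edge paths of length at most $B$, so it takes finitely many values. Choose $\eta>0$ less than every edge length and every nonzero value of $|\delta_k-\delta'_k|$. Put $m_k=\min\{\delta_k,\delta'_k\}$.

Suppose that $m_k<\eta/\lambda$, say $m_k=\delta_k$. The image of the last partial edge of $\alpha_k$ contains no vertex except its initial point. So $\delta_{k+1}=\lambda\delta_k<\eta$. By the choice of $\eta$ we have $\delta'_{k+1}\geqslant\delta_{k+1}$, and hence $m_{k+1}=\lambda m_k$. It follows that $m_k\geqslant\eta/\lambda$ for infinitely many $k$.

Fix $J$ with $\lambda^{J-1}\eta>B$. If $m_k\geqslant\eta/\lambda$, then each of $\alpha_{k+J}$ and $\beta_{k+J}$ lies in the $f^J$-image of a single edge. There are finitely many $A$-orbits of such images and of illegal turns, and edge stabilizers are trivial. So the smallest edge paths containing these segments $\rho_{k+J}$ lie in finitely many $A$-orbits. Hence there are $k\neq k'$ and $a\in A$ such that $\rho_k$ and $a\rho_{k'}$ span the same oriented edge path.

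Each of these two segments has branches of equal length. So if they differ, one is obtained from the other by extending both ends legally by the same amount $\varepsilon>0$. Neither branch of the shorter one is ever canceled completely, so both extensions survive under iteration. Then the endpoints of the longer one are at $\di$-distance at least $2\varepsilon$, a contradiction. Thus $\rho_k=a\rho_{k'}$, and all later segments are periodic.
\end{proof}

\section{Flow lines}\label{sec:flow}

We keep the notation of Section~\ref{sec:tt}, with $\lambda>1$. Let $s\in At$. If $sx\neq x$, the {\it preferred direction} at $x$ is the direction of $[x,sx]$. By continuity, the preferred directions at all points near $x$ also point toward $sx$. So if we follow the preferred directions from $x$, we never backtrack. We obtain the {\it flow line} from $x$, which is a ray or a segment ending at a fixed point of $s$. Two flow lines which meet coincide from then on.

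Suppose that $s$ fixes a point $q$ and a direction at $q$. The images of a short arc in this direction under the powers of $s$ are nested. Their union is a legal ray, on which $s$ acts by multiplication by $\lambda$. We call it an {\it eigenray}. It contains the flow line from each of its points other than $q$.

\begin{lem}\label{merge}
Let $x\neq y$, and suppose that the open segment $(x,y)$ contains no fixed point of $s$. Then there is $m\in[x,y]$ such that the preferred directions point to $m$ at all points of $(x,y)\setminus\{m\}$. If $sx\neq x$, then $[x,m]$ is an initial segment of the flow line from $x$. If $sx=x$ and $m\neq x$, then $[x,m]$ is an initial segment of an eigenray. The same holds for $y$.
\end{lem}

\begin{proof}
Identify $[x,y]$ with an interval of $\mathbb R$, and let $h(z)$ be the projection of $sz$ to $[x,y]$. The sign of $h(z)-z$ tells us whether the preferred direction at $z\in(x,y)$ points to $y$, points to $x$, or leaves the segment. If $h(z)=z$, then $sz\notin[x,y]$, so $h$ is constant near $z$. Thus $h(z)-z$ changes from positive to negative at each of its zeros in $(x,y)$, and there is at most one such zero. This gives $m$. The assertion for $sx\neq x$ follows by continuity. If $sx=x$ and $m\neq x$, then $s$ fixes the direction of $[x,m]$ at $x$.
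\end{proof}

\begin{defn}
A {\it Nielsen chain} for $s$ is a sequence $(z_i)_{i\geqslant0}$ with $sz_i=z_{i+N}$ for some $N\geqslant1$, such that:
\begin{enumerate}
\item[(a)] for $0\leqslant i<N$, the segment $[z_i,z_{i+1}]$ is periodic and has exactly one illegal turn;
\item[(b)] for $1\leqslant i\leqslant N$, the directions at $z_i$ toward $z_{i-1}$ and $z_{i+1}$ form a legal turn.
\end{enumerate}
\end{defn}

The points $z_i$ project to periodic points of $T/A$, so they have coordinates in $\mathbb Q(\lambda)$. A Nielsen chain is therefore specified by a finite amount of data, and can be found by enumeration if it exists.

\begin{lem}\label{chain}
\begin{enumerate}
\item A Nielsen chain lies, in its given order, on the flow line from $z_0$. This flow line is a ray of finite $\di$-diameter. Its points $z$ with $\di(z,sz)=0$ are exactly the $z_i$.
\item Every flow line which is a ray of finite $\di$-diameter contains a Nielsen chain.
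\end{enumerate}
\end{lem}

\begin{proof}
(1) By periodicity, every segment $[z_i,z_{i+1}]$ has exactly one illegal turn, and $\di(z_i,z_{i+1})=0$. The image $s([z_i,z_{i+1}])$ consists of $[z_{i+N},z_{i+N+1}]$ and possibly an arc attached at its illegal turn. So (b) holds for all $i\geqslant1$, and the union of the segments is a ray. The projection of $sz$ to this ray lies beyond $z$ for each of its points $z$. Hence the ray is the flow line from $z_0$. It has finite $\di$-diameter by \eqref{bbt}.

The set $Z=\{z\in T\mid\di(z,sz)=0\}$ has $\di$-diameter $0$ by \eqref{disp}. So a legal segment contains at most one point of $Z$. All $z_i$ lie in $Z$, and every point of the ray is joined to some $z_i$ by a legal segment. This proves the last assertion.

(2) Let $R$ be such a ray, starting at $x$. Let $h(z)$ be the projection of $sz$ to $R$, so that $h(z)>z$ for all $z\in R$. If $z>h(x)$, the connected set $s([x,z])$ contains $[h(x),h(z)]$. Hence $z=sz'$ for some $z'\in R$ with $z'<z$. Repeat this step. Since $R$ contains no fixed point, we eventually reach $[x,h(x)]$, and the number of steps tends to infinity with $z$. By compactness there is $z\in[x,h(x)]$ with $s^kz\in R$ for all $k\geqslant0$.

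The numbers $\di(s^kz,s^{k+1}z)=\lambda^k\di(z,sz)$ are bounded, so $z\in Z$. Replacing $z$ by some $s^kz$, we may assume that Lemma~\ref{split} applies to $[z,s^2z]$. It gives points $z_0,\dots,z_\nu$, one in each maximal legal subsegment. These are at $\di$-distance $0$ from $z$, so they are precisely the points of $Z$ on $[z,s^2z]$. In particular, $sz=z_N$ for some $0<N<\nu$.

By Lemma~\ref{split}(1), the points $sz_0,\dots,sz_N$ lie in this order on $[sz,s^2z]$, with exactly one illegal turn between consecutive ones. They belong to $Z$. So $\nu=2N$ and $sz_i=z_{i+N}$ for $0\leqslant i\leqslant N$. By Lemma~\ref{split}, for large $k$ the points $s^kz_0,\dots,s^kz_N$ begin a Nielsen chain on $R$.
\end{proof}

\begin{prop}\label{expanding}
If $\lambda>1$, one can construct a solution for $\varphi$.
\end{prop}

\begin{proof}
We begin with two finite lists.

First, given segments $I,I'\subset T$, there are only finitely many $a\in A$ for which $I\cap aI'$ contains an arc, because edge stabilizers are trivial. We can list these elements; we call them the {\it overlaps} of $I'$ with $I$.

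Second, consider the pairs $(r,E)$, where $r\in At$ and $E$ is an eigenray of $r$. The group $A$ acts on them by $a(r,E)=(ara^{-1},aE)$. If $E$ starts along the oriented edge $e$, then $r(e)$ contains $e$ with the same orientation. So $(r,E)$ is determined by $e$ and by an occurrence of an $A$-translate of $e$ in $f(e)$. Hence we can compute a finite set $\mathcal L$ of representatives of the $A$-orbits of such pairs. Combining the two lists, we obtain the following.

\medskip

$(*)$ Given $s\in At$, a segment $I$ and a number $\ell$, we can list all eigenrays of $s$ whose initial segments of length $\ell$ share an arc with $I$.

\medskip

\noindent Indeed, for $(r,E)\in\mathcal L$ we list the overlaps $a$ of the initial segment of $E$ with $I$, and keep those with $ara^{-1}=s$.

Now let $s,s'\in At$. Fix a vertex $x$, and put
$$K=\frac{d(x,sx)+d(x,s'x)}{\lambda-1}+2B.$$
By \eqref{bbt} and \eqref{disp}, if $\di(y,sy)\leqslant d(x,s'x)$, then
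\begin{equation}\label{window}
\di(x,m)\leqslant K\quad\text{and}\quad\di(y,m)\leqslant K\qquad\text{for all }m\in[x,y].
\end{equation}
The same holds with $s$ and $s'$ interchanged.

\medskip

{\it Step 1. Following the flow.} If $sx=x$, we have a fixed point. Otherwise let $R$ be the flow line of $s$ from $x$. We search simultaneously for:
\begin{enumerate}
\item[(i)] a fixed point at the end of $R$;
\item[(ii)] a point $w\in R$ with $\di(x,w)>K$;
\item[(iii)] a Nielsen chain on $R$.
\end{enumerate}
By Lemma~\ref{chain}(2), one of these searches succeeds. Outcomes (ii) and (iii) exclude each other, by \eqref{window} with $y=z_i$ for large $i$. So if $R$ is a ray, we learn whether its $\di$-diameter is finite. We do the same for $s'$ and its flow line $R'$.

\medskip

{\it Step 2. Deciding whether $s$ has a fixed point.} We may assume that the outcome was (ii) or (iii). Suppose that a fixed point $q$ exists. Choose it so that $(x,q)$ contains no fixed point, and let $m\in[x,q]$ be given by Lemma~\ref{merge}. If $m=q$, then $R=[x,q]$. This contradicts (iii), and it contradicts (ii) by \eqref{window}. So $m\neq q$, and from $m$ on the flow line $R$ coincides with an eigenray starting at $q$. An eigenray has infinite $\di$-diameter. Hence in case (iii) there is no fixed point.

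In case (ii), \eqref{window} shows that $m$ strictly precedes $w$ on $R$, and that $d(q,m)=\di(q,m)\leqslant K$. So the initial segment of length $K+1$ of the eigenray shares an arc with $[x,w]$. By $(*)$ we either find a fixed point or prove that there is none. We do the same for $s'$. If exactly one of $s,s'$ has a fixed point, then $\Tr(s',s)=\varnothing$. Generators of $C(s)$ are obtained from the case $s'=s$ of the next two steps.

\medskip

{\it Step 3. Both elements have fixed points.} Let $\Omega$ be the preimage in $T$ of the finite set of fixed points of the induced map on $T/A$. Then $\Omega^s$ is the set of all fixed points of $s$. Call $q,q'\in\Omega^s$ {\it neighbors} if $q\neq q'$ and $(q,q')$ contains no fixed point. This makes $\Omega^s$ a connected graph. We check the hypotheses of Lemma~\ref{explore}.

Apply Lemma~\ref{merge} to neighbors $q,q'$. An eigenray contains only one fixed point, so $m\in(q,q')$. Thus $[q,m]$ and $[q',m]$ are initial segments of two eigenrays, which coincide beyond $m$. Since $\di(q,q')=0$, both segments have length at most $2B$ by \eqref{bbt}.

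In particular, if $\Omega^s$ has more than one point, each of its points is the origin of an eigenray of $s$. These eigenrays form at most $|\mathcal L|$ orbits under $C(s)$. So $\Omega^s/C(s)$ is finite.

Let $q\in\Omega^s$. For each $(r,E)\in\mathcal L$, use Lemma~\ref{local}(2) to find an element $a\in\Tr(r,s)$ taking the origin of $E$ to $q$, if there is one. The rays $aE$ represent all $C(s)_q$-orbits of eigenrays of $s$ starting at $q$. For each of them, apply $(*)$ with $\ell=2B+1$ to its initial segment of length $\ell$. The origins of the eigenrays so obtained form the required set $N(q)$.

\medskip

{\it Step 4. Neither element has a fixed point.} Then $R$ and $R'$ are rays. Let $a\in\Tr(s',s)$. The ray $aR'$ is the flow line of $s$ from $y=ax$, and $d(y,sy)=d(x,s'x)$. By Lemma~\ref{merge}, the rays $R$ and $aR'$ coincide beyond some point $m\in[x,y]$. So $\Tr(s',s)$ is empty unless Step~1 had the same outcome for $s$ and $s'$.

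Suppose that the outcome was (ii), with points $w$ and $w'$. By \eqref{window}, the point $m$ strictly precedes $w$ on $R$ and $aw'$ on $aR'$. So $a$ is an overlap of $[x,w']$ with $[x,w]$. Testing all overlaps, we list the whole set $\Tr(s',s)$.

Suppose that the outcome was (iii), with Nielsen chains $(z_i)$ and $(z'_i)$ of periods $N$ and $N'$. Both lie in one parabolic $M$-set $\Omega\subset T$. Since $s$ and $s'$ act bijectively on $\Omega$, we can extend the chains to all $i\in\Z$. By Lemma~\ref{chain}(1), there is $c$ with $az'_i=z_{i+c}$ for all large $i$. From $as'=sa$ we deduce that $N=N'$ and that $az'_i=z_{i+c}$ for all $i\in\Z$. So $\Tr(s',s)=\varnothing$ if $N\neq N'$, and Lemma~\ref{axes} applies if $N=N'$.
\end{proof}

\section{Proof of the main theorem}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{main}]
We construct a solution for $\varphi$ by induction on $|\Gamma|$. The case $|\Gamma|\leqslant1$ is immediate. So let $|\Gamma|\geqslant2$ and assume (IH). By Proposition~\ref{roots}, we may replace $\varphi$ by a positive power whenever we wish.

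If $\Gamma$ is disconnected, apply Lemma~\ref{findtt}. If $\lambda=1$, apply Proposition~\ref{tree} to a power of $\varphi$. If $\lambda>1$, apply Proposition~\ref{expanding}.

If $\Gamma$ is connected, we may assume that $\varphi$ is pure. Suppose that $\Gamma$ is a join of nonempty graphs $\Gamma_1$ and $\Gamma_2$. A fold or a partial conjugation with multiplier $w$ moves only vertices which are not adjacent to $w$. So it acts on one factor of $A=A_{\Gamma_1}\times A_{\Gamma_2}$ and fixes the other. Hence $\varphi$ is a product of untwisted automorphisms of the two factors, and (IH) gives a solution.

Suppose that $\Gamma$ is not a join. By Proposition~\ref{amalgam}, we may assume that $\varphi$ preserves both factors of an amalgam of proper special subgroups. It then preserves their intersection as well, and the action on the Bass--Serre tree extends to $M$ with $t$ fixing the base edge. Proposition~\ref{tree} completes the proof.
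\end{proof}

\begin{proof}[Proof of the first assertion of Corollary~\ref{torus}]
We argue as in~\cite{BMMV}. Conjugate elements of $M$ have the same exponent of $t$, so consider $gt^k$ and $ht^k$ with $g,h\in A$. If $k=0$, apply Theorem~\ref{orbit}. If $k\neq0$, we can multiply a conjugator by powers of $gt^k$. So the two elements are conjugate if and only if $h$ is $\varphi^k$-twisted conjugate to $\varphi^j(g)$ for some $0\leqslant j<|k|$. This is decidable by Theorem~\ref{main}.
\end{proof}

\section{Twisted automorphisms}\label{sec:neg}

Here we prove Theorem~\ref{negative} and the second assertion of Corollary~\ref{torus}.

\medskip

{\bf A. Two partial maps of $\Z$.} We use Conway's encoding~\cite{Co}. Fix a deterministic register machine with an undecidable halting problem~\cite{Mi}. We may assume that it has one halting state, and that it empties all registers before entering that state. Assign distinct primes to the registers and to the non-halting states, and assign $1$ to the halting state. Let $D$ be the product of these primes. Encode a configuration by the number of its state, multiplied by the primes of the registers raised to the contents of the registers.

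Let $n$ be an integer divisible by exactly one state prime $\pi$. The instruction of this state concerns one register, with prime $\tau$. Define $F(n)$ to be $n\pi'\tau/\pi$ for an increment, $n\pi'/(\pi\tau)$ for a decrement when $\tau\mid n$, and $n\pi'/\pi$ for a failed decrement. Here $\pi'$ is the number of the next state. For other $n$ leave $F(n)$ undefined. In particular, $F(1)$ is undefined. There is a computable sequence of positive integers $n_j$ and a nonrecursive set $H$ with the following property. The $F$-orbit of $n_j$ reaches $1$ if $j\in H$, and it is defined forever if $j\notin H$.

Let $\ell$ be $1$ or a prime not dividing $D$, and put $F_\ell(n)=\ell F(n)$. The ratio $F(n)/n$ depends only on $\gcd(n,D)$. So $F_\ell$ is given by finitely many rules
$$\alpha_i+p_ik\longmapsto\beta_i+q_ik\quad(k\in\Z),\qquad i=1,\dots,r,$$
with disjoint domains, where $\alpha_i,\beta_i,p_i,q_i$ are positive integers and $r$ does not depend on $\ell$. Also $F_\ell^k(n)=\ell^kF^k(n)$. Let $\mathcal G_\ell$ be the graph with vertex set $\Z$ and an edge from $n$ to $F_\ell(n)$ whenever this is defined.

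\begin{lem}\label{machine}
\begin{enumerate}
\item The vertices $n_j$ and $1$ are connected in $\mathcal G_1$ if and only if $j\in H$.
\item If $\ell$ is prime, the component of $n_j$ in $\mathcal G_\ell$ is finite if and only if $j\in H$.
\end{enumerate}
\end{lem}

\begin{proof}
If $F_\ell(n)$ is undefined, the component of $n$ consists of its iterated preimages. This gives (1). For (2), note that $F_\ell$ raises the $\ell$-adic valuation of a nonzero integer by one. If $j\notin H$, the orbit of $n_j$ is therefore infinite. If $j\in H$, the orbit ends at some $\ell^k$. This number has no iterated preimages of depth more than $k$, and each integer has at most $r$ preimages.
\end{proof}

{\bf B. The group and the automorphisms.} The graph $\Gamma$ has:
\begin{itemize}
\item two adjacent vertices $a,b$;
\item vertices $c_1,\dots,c_r$ and $y_0,\dots,y_r$, each adjacent to $a$ and $b$;
\item vertices $x_1,\dots,x_r$, each adjacent to $a$;
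\item vertices $z_1,\dots,z_r$, each adjacent to $b$.
\end{itemize}
There are no other edges. This graph is chordal and has no complete subgraph on four vertices. Let $V=\langle a,b\rangle\times\langle c_1,\dots,c_r\rangle$. The group $A=A_\Gamma$ is a multiple HNN extension of $V$. Its stable letters $w=y_i,x_i,z_i$ centralize the subgroups $E_w=\langle a,b\rangle,\langle a\rangle,\langle b\rangle$, respectively.

Put $c_0=1$ and $p_0=q_0=1$. Define $\varphi_\ell$ by $a\mapsto a$, $b\mapsto b$, $c_i\mapsto c_i^{-1}$ and
$$y_i\mapsto c_i^{-1}y_ic_i\,a^{p_i}b^{-q_i},\qquad x_i\mapsto c_i^{-1}x_i\,a^{\alpha_i},\qquad z_i\mapsto c_i^{-1}z_i\,b^{\beta_i}.$$
This is an automorphism: it restricts to an automorphism of $V$ which fixes every $E_w$ pointwise, and it multiplies each stable letter $w$ by elements of $V$ which centralize $E_w$. Let $M=A\rtimes_{\varphi_\ell}\langle t\rangle$. The action of $A$ on the Bass--Serre tree $T$ extends to $M$, with $t$ fixing the base vertex $v$.

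Write $(i;m,n)$ for the element $c_ia^mb^n$, where $0\leqslant i\leqslant r$. Let $\mathcal K$ be the graph which has these elements as vertices, and the following labeled edges:
\begin{align*}
(i;m,n)&\xrightarrow{\ y_i\ }(i;m+p_i,n-q_i),\\
(i;m,0)&\xrightarrow{\ x_i\ }(0;m+\alpha_i,0),\\
(i;0,n)&\xrightarrow{\ z_i\ }(0;0,n+\beta_i).
\end{align*}
If the stable letter $w$ has index $i$, the edges with label $w$ are exactly the edges $h\to w^{-1}h\varphi_\ell(w)$ with $h\in E_wc_i$.

\begin{lem}\label{quotient}
Let $g$ be a vertex of $\mathcal K$, let $\mathcal K_g$ be its component, and put $s=gt$.
\begin{enumerate}
\item A vertex of $\mathcal K$ is $\varphi_\ell$-twisted conjugate to $g$ if and only if it lies in $\mathcal K_g$.
\item The group $C(s)$ is the fundamental group of a graph of groups with underlying graph $\mathcal K_g$. The vertex groups are isomorphic to $\Z^2$. An edge with label $w$ carries a group isomorphic to $E_w$, and if $w=y_i$, then both edge maps are isomorphisms.
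\end{enumerate}
\end{lem}

\begin{proof}
Distinct vertices of $\mathcal K$ are not twisted conjugate in $V$. Indeed, twisted conjugation in $V$ preserves the exponent sums of $a$ and $b$, and it preserves the exponent sums of the $c_i$ modulo $2$. The map $x\mapsto c_i\varphi_\ell(x)$ is an isometry of the Cayley tree of the free group $\langle c_1,\dots,c_r\rangle$. It has exactly one fixed point, namely $1$ if $i=0$ and the midpoint of $[1,c_i]$ otherwise. An element of the free group which commutes with this isometry fixes that point and so is trivial. Hence, for every vertex $h$ of $\mathcal K$, the centralizer of $ht$ in $V$ is $\langle a,b\rangle$.

Let $T^s$ be the subtree fixed by $s$. To a vertex $uv\in T^s$ assign the $V$-conjugacy class of $u^{-1}su\in Vt$. This class is well defined, and two vertices have the same class if and only if they lie in the same $C(s)$-orbit.

Let $w$ be a stable letter with index $i$, and let $e_w=[v,wv]$. By Britton's lemma, an element $ht\in At$ fixes $e_w$ if and only if $h\in E_wc_i$. Such an element commutes with $E_w$. So to an edge $ue_w\subset T^s$ we can assign the element $h\in E_wc_i$ with $u^{-1}su=ht$. It is well defined and determines the $C(s)$-orbit of the edge. The endpoints of the edge have the classes of $ht$ and of $w^{-1}htw=w^{-1}h\varphi_\ell(w)t$.

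Since $T^s$ is connected, we obtain an embedding of $T^s/C(s)$ in $\mathcal K_g$. If $s=uhtu^{-1}$, then every edge of $\mathcal K$ at $h$ lifts to an edge $ue_w$ or $uw^{-1}e_w$ of $T^s$. So the embedding is onto. The vertices in its image are exactly those $h$ for which $ht$ is conjugate to $s$ by an element of $A$. This proves (1). The stabilizers in $C(s)$ of the vertex $uv$ and of the edge $ue_w$ are $u\langle a,b\rangle u^{-1}$ and $uE_wu^{-1}$, where $u$ is chosen with $u^{-1}su=ht$. This proves (2).
\end{proof}

{\bf C. Completion of the proof.} The edges labeled $y_0,\dots,y_r$ partition the vertices of $\mathcal K$ into bi-infinite lines. Let $\mathcal K'$ be obtained by contracting each line to a point.

The lines with $i=0$ are the sets $L_k=\{(0;m,n)\mid m+n=k\}$, $k\in\Z$. Each meets exactly $2r$ edges with labels $x_i$ or $z_i$. A line with $i\geqslant1$ contains at most one vertex with $n=0$ and at most one with $m=0$. It contains both exactly when they are $(i;p_ik,0)$ and $(i;0,q_ik)$ for some $k$. In that case it joins $L_{\alpha_i+p_ik}$ to $L_{\beta_i+q_ik}$. So $\mathcal K'$ is obtained from $\mathcal G_\ell$ by subdividing the edges, attaching finitely many leaves at each vertex, and adding isolated vertices. The element $a^k$ lies on $L_k$.

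Put $\varphi=\varphi_1$. By Lemmas~\ref{quotient}(1) and~\ref{machine}(1), the element $a^{n_j}$ is $\varphi$-twisted conjugate to $a$ if and only if $j\in H$. This proves part (1) of Theorem~\ref{negative}. The elements $a^nt$ and $at$ are conjugate in $A\rtimes_\varphi\Z$ if and only if they are conjugate by an element of $A$, since a conjugator can be multiplied by powers of $at$. So this group has an unsolvable conjugacy problem, which completes the proof of Corollary~\ref{torus}.

Put $\psi=\varphi_\ell$ with $\ell$ prime. By Lemma~\ref{quotient}(2), the group $\Fix(\iota_{a^n}\psi)$ splits as a graph of groups over the component of $L_n$ in $\mathcal K'$, with vertex groups $\Z^2$ and edge groups $\Z$. If this component is finite, the group is finitely generated. Conversely, a finitely generated group acting on a tree has an invariant subtree with finite quotient. The stabilizer of a vertex outside this subtree fixes the edge leading toward the subtree. Here no vertex stabilizer fixes an edge, so the subtree is the whole tree and the component is finite. By Lemma~\ref{machine}(2), the group $\Fix(\iota_{a^{n_j}}\psi)$ is finitely generated if and only if $j\in H$. This proves part (2) of Theorem~\ref{negative}. \hfill$\Box$

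\begin{thebibliography}{99}

\bibitem{AM} Y. Antol\'{\i}n and A. Minasyan, {\it Tits alternatives for graph products}, J. Reine Angew. Math. 704 (2015), 55--83.

\bibitem{BFH1} M. Bestvina, M. Feighn and M. Handel, {\it Laminations, trees, and irreducible automorphisms of free groups}, Geom. Funct. Anal. 7 (1997), 215--244.

\bibitem{BFH2} M. Bestvina, M. Feighn and M. Handel, {\it The Tits alternative for ${\rm Out}(F_n)$. I}, Ann. of Math. 151 (2000), 517--623.

\bibitem{BH} M. Bestvina and M. Handel, {\it Train tracks and automorphisms of free groups}, Ann. of Math. 135 (1992), 1--51.

\bibitem{BMMV} O. Bogopolski, A. Martino, O. Maslakova and E. Ventura, {\it The conjugacy problem is solvable in free-by-cyclic groups}, Bull. London Math. Soc. 38 (2006), 787--794.

\bibitem{BM} O. Bogopolski and O. Maslakova, {\it An efficient algorithm for finding a basis of the fixed point subgroup of an automorphism of a free group}, arXiv:1204.6728.

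\bibitem{Br} P. Brinkmann, {\it Detecting automorphic orbits in free groups}, J. Algebra 324 (2010), 1083--1097.

\bibitem{CSV} R. Charney, N. Stambaugh and K. Vogtmann, {\it Outer space for untwisted automorphisms of right-angled Artin groups}, Geom. Topol. 21 (2017), 1131--1178.

\bibitem{CT} D. J. Collins and E. C. Turner, {\it Efficient representatives for automorphisms of free products}, Michigan Math. J. 41 (1994), 443--464.

\bibitem{Co} J. H. Conway, {\it Unpredictable iterations}, Proceedings of the 1972 Number Theory Conference, University of Colorado, Boulder, 49--52.

\bibitem{CGW} J. Crisp, E. Godelle and B. Wiest, {\it The conjugacy problem in subgroups of right-angled Artin groups}, J. Topol. 2 (2009), 442--460.

\bibitem{Cr} G. Crowe, {\it Conjugacy problem in virtual right-angled Artin groups}, preprint (2024).

\bibitem{DV} J. Delgado and E. Ventura, {\it Algorithmic problems for free-abelian times free groups}, J. Algebra 391 (2013), 256--283.

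\bibitem{FH} M. Feighn and M. Handel, {\it Algorithmic constructions of relative train track maps and CTs}, Groups Geom. Dyn. 12 (2018), 1159--1238.

\bibitem{Fi} E. Fioravanti, {\it Coarse-median preserving automorphisms}, Geom. Topol. 28 (2024), 161--266.

\bibitem{FM} S. Francaviglia and A. Martino, {\it Stretching factors, metrics and train tracks for free products}, Illinois J. Math. 59 (2015), 859--899.

\bibitem{Ger} S. M. Gersten, {\it Fixed points of automorphisms of free groups}, Adv. Math. 64 (1987), 51--85.

\bibitem{Gi} N. D. Gilbert, {\it Presentations of the automorphism group of a free product}, Proc. London Math. Soc. 54 (1987), 115--140.

\bibitem{GT} R. Z. Goldstein and E. C. Turner, {\it Fixed subgroups of homomorphisms of free groups}, Bull. London Math. Soc. 18 (1986), 468--470.

\bibitem{KL} R. Kannan and R. J. Lipton, {\it Polynomial-time algorithm for the orbit problem}, J. ACM 33 (1986), 808--821.

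\bibitem{Ka} I. Kazachkov, {\it The membership problem for right-angled Artin groups and mapping class groups}, arXiv:2611.37215.

\bibitem{La} M. R. Laurence, {\it A generating set for the automorphism group of a graph group}, J. London Math. Soc. 52 (1995), 318--334.

\bibitem{Ly} R. A. Lyman, {\it Train track maps on graphs of groups}, Groups Geom. Dyn. 16 (2022), 1389--1422.

\bibitem{Mar} A. Martino, {\it The conjugacy problem in cyclic extensions of one-ended hyperbolic groups}, arXiv:2608.08595.

\bibitem{Mi} M. Minsky, {\it Computation: Finite and Infinite Machines}, Prentice-Hall, 1967.

\bibitem{Pr} J.-P. Pr\'eaux, {\it Conjugacy problem in groups of oriented geometrizable $3$-manifolds}, Topology 45 (2006), 171--208.

\bibitem{Ser} H. Servatius, {\it Automorphisms of graph groups}, J. Algebra 126 (1989), 34--60.

\bibitem{To} E. Toinet, {\it Conjugacy $p$-separability of right-angled Artin groups and applications}, Groups Geom. Dyn. 7 (2013), 751--790.

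\bibitem{Tu} E. C. Turner, {\it Finding indivisible Nielsen paths for a train track map}, in: Combinatorial and Geometric Group Theory (Edinburgh, 1993), London Math. Soc. Lecture Note Ser. 204, 1995, 300--313.

\end{thebibliography}

\end{document}
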